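# Zhao's idempotent theorem from one linear dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that a subspace with algebraic radical is a Mathieu subspace if and only if it contains the ideal generated by each of its idempotents. We deduce this, for all four types of Mathieu subspace, from one linear dependence among powers whose exponents double. We also give short proofs of the classification theorems in Zhao's paper. No result of that paper is assumed.

## 1. The theorem

Let $K$ be any field and $A$ an associative $K$-algebra with $1\ne0$. An element $a$ is *algebraic* if $\dim_K K[a]<\infty$, or equivalently if it is a root of a nonzero polynomial. The *radical* of a subspace $V$ is
$$\sqrt V=\{a\in A: a^m\in V\text{ for all large }m\}.$$

Fix one of the following four types $\vartheta$. As in [2], we treat them together by restricting the pairs $(b,c)\in A\times A$. Let $(x)_\vartheta$ be the span of the products $bxc$ over all admissible pairs.

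| $\vartheta$ | admissible pairs $(b,c)$ | $(x)_\vartheta$ |
|---|---|---|
| left | $c=1$ | $Ax$ |
| right | $b=1$ | $xA$ |
| pre-two-sided | $b=1$ or $c=1$ | $Ax+xA$ |
| two-sided | all | $AxA$ |

A subspace $V$ is *$\vartheta$-Mathieu* if, whenever $a^m\in V$ for all $m\ge1$ and $(b,c)$ is admissible, we have $ba^mc\in V$ for all large $m$. The threshold may depend on $a$, $b$ and $c$.

**Theorem 1** (Zhao [1, Theorems 4.2 and 3.10]). *For a subspace $V$ of $A$, consider these conditions.*

- **(M)** *$V$ is $\vartheta$-Mathieu.*
- **(E)** *$(e)_\vartheta\subseteq V$ for every idempotent $e\in V$.*
- **(U)** *For every algebraic $a\in\sqrt V$, we have $(a^m)_\vartheta\subseteq V$ for all large $m$.*

*Then* (M) ⇒ (E) ⇒ (U). *If every element of $\sqrt V$ is algebraic, the three conditions are equivalent.*

The equivalence (M) ⇔ (E) is Theorem 4.2 of [1], now called Zhao's idempotent theorem. We regard it as the main theorem of that paper.

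The implication (M) ⇒ (U) gives Theorem 3.10, the other result that Zhao's introduction calls crucial. That theorem also asserts that $(a^N)_\vartheta\subseteq V$ implies $a\in\sqrt V$. This is immediate, since $a^m\in(a^N)_\vartheta$ for $m\ge N$.

## 2. Previous proofs and what is new

The work in Theorem 1 is to find, for an algebraic $a\in\sqrt V$, an idempotent $e\in V\cap K[a]$ with $a^ne=a^n$ for some $n$. Such idempotents are classical, from Fitting's decomposition and the theory of strongly $\pi$-regular elements [5, 6]. I know of three treatments for Mathieu subspaces.

- **Zhao [1]** separates three cases: $a$ is nilpotent, invertible, or neither. He uses four preliminary results (3.1–3.4), including a Bézout identity for two factors of the minimal polynomial.
- **De Bondt [2, §2]** starts from $a^N\in a^{N+1}K[a]$. One inductive lemma gives $a^N\in a^{2N}K[a]$, and a second places the resulting idempotent in $V$. His method also works over commutative base rings, for the elements he calls co-integral.
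- **Van den Essen [4, §3]** gives the shortest proof I know, written for the left type. He takes a polynomial $p\neq0$ with $p(a)=0$, factors $t^Np=t^nh$ with $h(0)\ne0$, and solves the Bézout equation $ut^n+vh=1$. He then evaluates two multiples of this equation at $a$.

Each of these starts with an ordinary polynomial relation for $a$ and converts it into one of the form $a^n=a^{2n}u$.

**The new proof has no conversion step.** We look for a relation only among $a^N,a^{2N},a^{4N},\dots$, and every such relation already has the required form. This removes the factorization, the Bézout identity, the inductions and the cases. The only fact used is that an infinite sequence in a finite-dimensional space is linearly dependent.

Van den Essen's proof is already one paragraph, so the saving over it is in steps and tools more than in length. The doubling device may be folklore in ring theory, but I have not seen it used for this theorem. It needs a base field, as Zhao's theorem does, and I make no claim about de Bondt's extension to rings.

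Section 4 proves the classification results highlighted in Zhao's introduction. Two of these proofs also lose their case analyses.

- For hyperplanes in matrix algebras, one idempotent replaces Zhao's three explicit $2\times2$ constructions and his reduction to size two. De Bondt [3] has a generalization to higher codimension, with a much longer proof.
- For strongly simple algebras, one argument replaces Zhao's separate arguments for $\mathbb F_2$ and for other fields.

The statements are all known. The contribution is in the proofs.

## 3. Proof of Theorem 1

**(M) ⇒ (E).** All positive powers of an idempotent $e\in V$ lie in $V$. So for each admissible $(b,c)$ and large $m$, we have $bec=be^mc\in V$.

**(E) ⇒ (U).** Let $a$ be algebraic, with $a^m\in V$ for all $m\ge N$, where $N\ge1$. The sequence
$$a^N,\ a^{2N},\ a^{4N},\ a^{8N},\ \dots$$
lies in the finite-dimensional space $K[a]$, so it satisfies a nontrivial linear relation. Solve this relation for the lowest power $a^n$ that has a nonzero coefficient. Every other exponent occurring is at least $2n$, so
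$$a^n=a^{2n}u\qquad\text{for some }u\in K[a]\text{, possibly }0.$$
Put $e=a^nu$. The relation says $a^n=a^ne$, and multiplying it by $u$ gives $e=e^2$. Also $e\in V$, because $n\ge N$. For $m\ge n$ we have $a^m=a^me=ea^m$, and therefore
$$(a^m)_\vartheta\subseteq(e)_\vartheta\subseteq V.$$

**(U) ⇒ (M), when $\sqrt V$ is algebraic.** If all positive powers of $a$ lie in $V$, then $a\in\sqrt V$, so $a$ is algebraic. For admissible $(b,c)$ and large $m$, condition (U) gives $ba^mc\in(a^m)_\vartheta\subseteq V$. ∎

This completes the proof of the main theorem. The rest of the paper consists of consequences.

**Remark (the explicit exponent).** Theorem 3.9 of [1] also follows. In the step (E) ⇒ (U), let $t^kh(t)$ be the minimal polynomial of $a$, with $h(0)\ne0$, and write $e=q(a)$. Then $t^kh$ divides $t^n(1-q)$. Since $h$ is coprime to $t$, it divides $1-q$. Hence $a^k=a^ke$, and $(a^k)_\vartheta\subseteq V$.

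## 4. The classification theorems

Every $\vartheta$-Mathieu subspace is left Mathieu or right Mathieu, and $(e)_\vartheta$ contains $Ae$ or $eA$ accordingly. We use this without further comment.

**Corollary 2.** *In any $K$-algebra, a finite-dimensional subspace $V$ containing no nonzero idempotent is $\vartheta$-Mathieu.*

*Proof.* If $a\in\sqrt V$, its high powers lie in $V$ and so are linearly dependent. Thus $\sqrt V$ is algebraic. Condition (E) holds trivially, so Theorem 1 applies. ∎

### Matrix algebras

Write $E_{ij}$ for the matrix units of $M_d(K)$, and $H$ for the subspace of trace-zero matrices.

**Theorem 3** ([1, Theorem 5.1]). *If $\operatorname{char}K=0$ or $\operatorname{char}K>d$, then $H$ is the unique $\vartheta$-Mathieu subspace of codimension one in $M_d(K)$. Otherwise there is none.*

*Proof.* Every hyperplane has the form $H_X=\{Y:\operatorname{tr}(YX)=0\}$ with $X\ne0$.

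Suppose $X$ is not scalar. A matrix having every nonzero vector as an eigenvector is scalar, so there is a column vector $v$ with $v$ and $Xv$ independent. Choose row vectors $f,g$ with
$$fv=1,\qquad fXv=0,\qquad gXv=1.$$
Then $e=vf$ is an idempotent, and it lies in $H_X$ because $\operatorname{tr}(vfX)=fXv=0$. But $e(vg)=vg$ is not in $H_X$, because $\operatorname{tr}(vgX)=gXv=1$. So $H_X$ is not right Mathieu. Applying this to $X^{\mathsf T}$ and transposing shows that $H_X$ is not left Mathieu either.

Only $H$ remains. An idempotent of rank $r$ has trace $r\cdot1_K$. If the characteristic is $0$ or exceeds $d$, then $H$ contains no nonzero idempotent, and Corollary 2 applies. If the characteristic is a prime $p\le d$, then $H$ contains the idempotent $e=E_{11}+\dots+E_{pp}$ but not $E_{11}=E_{11}e=eE_{11}$. So (E) fails. ∎

**Proposition 4** ([1, Proposition 5.5]). *For $d\ge2$, the minimal nonzero proper $\vartheta$-Mathieu subspaces of $M_d(K)$ are the lines containing no nonzero idempotent. These are the lines $Ka$ with $a^2\notin K^\times a$.*

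*Proof.* Such lines are $\vartheta$-Mathieu by Corollary 2. It suffices to find one inside each nonzero $\vartheta$-Mathieu subspace $V$.

If $V$ has no nonzero idempotent, any line in $V$ will do. Otherwise, after conjugation, $V$ contains $e=E_{11}+\dots+E_{rr}$ with $r\ge1$. By (E), it then contains $E_{21}=E_{21}e$ or $E_{12}=eE_{12}$. Each has square zero, so spans a line of the required kind. ∎

### Strongly simple algebras

Let $R$ be a commutative ring and $A$ an $R$-algebra. As in [1, §6], we assume $R\subseteq A$. Mathieu $R$-submodules are defined by the same condition as in Section 1. Call $A$ *strongly simple* if its only two-sided Mathieu $R$-submodules are $0$ and $A$.

**Theorem 5** ([1, Theorem 6.2]). *The algebra $A$ is strongly simple if and only if $R$ is a domain, $A$ is its field of fractions $K$, and $K$ is strongly simple over $R$.*

*Proof.* Only necessity needs proof. Ideals are Mathieu, so $A$ is simple. Each nonzero $r\in R$ is central, so $rA=A$ and $r$ is a unit of $A$. Hence $R$ is a domain, and its fraction field $K$ lies in the centre of $A$.

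Suppose $A\ne K$. Every $K$-line is then a nonzero proper $R$-submodule, so none is Mathieu. By Corollary 2, every line is spanned by an idempotent. Thus $A$ has an idempotent $e\ne0,1$, and no nonzero element of $A$ has square zero.

As in the standard proof that idempotents of reduced rings are central, every element of $eA(1-e)$ has square zero. So $eA(1-e)=0$. Simplicity gives $AeA=A$, whence $1-e\in AeA(1-e)=0$, a contradiction. ∎

**Corollary 6** ([1, Proposition 6.7]). *If $R$ is a Noetherian or Krull domain and is not a field, then no $R$-algebra containing $R$ is strongly simple.*

The use of a height-one prime in the following proof is de Bondt's idea; see [1, Remark 6.9].

*Proof.* The ring $R$ has a prime $\mathfrak p$ of height one. In a Noetherian domain, any prime minimal over a nonzero nonunit has height one. A Krull domain is the intersection of its localizations at such primes [8, §§12–13].

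Put $S=R_{\mathfrak p}$ and $\mathfrak m=\mathfrak pS$. Let $a\in\mathfrak m$ and $x/y\in K$, with $x,y\in S$ and $y\ne0$. Since $\mathfrak m$ is the only nonzero prime of $S$, some power $a^j$ lies in $yS$. Then $(x/y)a^m\in\mathfrak m$ for all $m>j$. So $\mathfrak m$ is a nonzero proper Mathieu $R$-submodule of $K$. Now apply Theorem 5. ∎

### Quasi-stable algebras

A $K$-algebra is *$\vartheta$-quasi-stable* if every subspace not containing $1$ is $\vartheta$-Mathieu. A nonzero ring is local exactly when, for each element $a$, either $a$ or $1-a$ is a unit [7, Proposition 15.15]. The next proof follows Zhao's outline, using the idempotent of Section 3.

**Theorem 7** ([1, Theorem 7.6]). *A $K$-algebra $A$ is $\vartheta$-quasi-stable if and only if $A\cong K\times K$ or $A$ is algebraic and local.*

*Proof.* If $a\in A$ is not algebraic, then $a^2K[a^2]$ contains all positive powers of $a^2$, but neither $1$ nor any odd power of $a$. So $A$ is not quasi-stable. Both sides of the equivalence therefore force $A$ to be algebraic, and we assume this.

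By Theorem 1, quasi-stability is now equivalent to
$$(e)_\vartheta=Ke\quad\text{for every idempotent }e\ne0,1.\tag{$*$}$$
Necessity follows by taking $V=Ke$. Conversely, $(*)$ gives (E) for every subspace not containing $1$.

Suppose $A$ has an idempotent $e\ne0,1$. Neither $e$ nor $1-e$ is a unit, so $A$ is not local. If $(*)$ holds, then
$$A=(e)_\vartheta+(1-e)_\vartheta=Ke\oplus K(1-e)\cong K\times K.$$
Conversely, $K\times K$ satisfies $(*)$, since $(1,0)$ and $(0,1)$ each span an ideal.

Suppose instead that $0$ and $1$ are the only idempotents. Then $(*)$ holds vacuously, and we must show that $A$ is local. For $a\in A$, Section 3 with $V=A$ gives $n\ge1$ and an idempotent $e\in a^nK[a]$ with $a^n=a^ne$. If $e=1$, then $a$ is a unit. If $e=0$, then $a^n=0$, so $1-a$ is a unit. ∎
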